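\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bk}{\backslash}
\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\title{Periods and rationality of Rademacher symbols: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

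\begin{document}

\begin{abstract}
Burrin showed that the Rademacher symbols of a noncocompact Fuchsian group compute the periods of the canonical differentials of the third kind with poles at the cusps, and that these symbols are rational for genus 0 groups, Helling groups and congruence groups. We give short proofs of both theorems. The first follows from reading a Rademacher symbol as the average growth of a holomorphic function along an orbit. For the second we use the division values of $\wp'$ and one M\"obius inversion, which handle at once every Fuchsian group that contains a principal congruence subgroup.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Throughout, $\G<\SL_2(\R)$ is a noncocompact Fuchsian group, that is, a discrete subgroup of finite covolume $V$ with at least one cusp. Filling in the cusps of $\G\bk\h$ produces a compact Riemann surface $X$. The classes of degree zero divisors supported on the cusps form a subgroup $C(\G)$ of the Jacobian $J(X)$. Manin \cite{Man72} and Drinfeld \cite{Dri73} proved that $C(\G)$ is a torsion group when $\G$ is a congruence subgroup of $\SL_2(\Z)$.

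Whether a divisor is torsion can be read off from periods. Let $D=\sum m_\fa(\fa)$ be a cuspidal divisor of degree zero. Its \emph{canonical differential of the third kind} $\omega_D$ is the meromorphic differential on $X$ that is holomorphic away from the cusps, has at each cusp $\fa$ at most a simple pole with residue $m_\fa$, and has purely imaginary periods. It is unique, since a holomorphic differential on $X$ with purely imaginary periods vanishes. For $\g\in\G$ we write $\int_\g\omega_D$ for the integral along the image of a path from $z$ to $\g z$ in $\h$. Burrin \cite{Bur22} expressed these integrals through the Rademacher symbols $\Psi_\fa:\G\to\R$, whose definition is recalled in \S\ref{sec:symbols}.

\begin{Thm}\label{thm:1}
Let $D=\sum m_\fa(\fa)$ be a divisor of degree zero, where $\fa$ runs over the inequivalent cusps of $\G$. For every $\g\in\G$ with $\tr\g\geq2$, and so for every hyperbolic element of positive trace,
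$$
\int_\g\omega_D=2\pi i\sum_\fa m_\fa\Psi_\fa(\g).
$$
If the Rademacher symbols of $\G$ all take rational values, then $C(\G)\subset J(X)^{\rm tor}$.
\end{Thm}

For $\SL_2(\Z)$, the symbol $\Psi_\infty$ is Rademacher's integer-valued function, which describes how $\log\eta$ transforms \cite{RG72}. For other groups the values may be irrational. The second theorem of \cite{Bur22} rules this out in genus 0, for congruence subgroups, and for the Helling groups $\G_0(N)^+$, which arise by adjoining the Atkin--Lehner involutions to $\G_0(N)$. We prove it in the following form.

\begin{Thm}\label{thm:2}
Suppose that $X$ has genus $0$, or that $\G$ contains $\G(N)$ for some $N$. Then all Rademacher symbols of $\G$ are rational-valued. This applies in particular to every congruence subgroup of $\SL_2(\Z)$ and every Helling group.
\end{Thm}

Together the two theorems give the Manin--Drinfeld theorem, which is not used in their proofs.

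The proof of Theorem \ref{thm:1} in \cite{Bur22} introduces real-analytic Eisenstein series of weight 2, integrates them along closed geodesics, and then quotes a result of Scholl \cite{Sch86} to recognize $\omega_D$. We need none of these three steps. The limit formula that defines the symbols provides a holomorphic function $F_\fa$ on $\h$ for each cusp, and we observe that
\begin{equation}\label{eq:main}
\Psi_\fa(\g)=\lim_{n\to\infty}\frac{\im F_\fa(\g^nz)}{n}\qquad(\tr\g\geq2).
\end{equation}
Choices of scaling matrices and branches of logarithms contribute bounded errors, so they disappear in the limit. The function $2\pi\sum m_\fa F_\fa$ is seen directly to be a primitive of $\omega_D$, and Theorem \ref{thm:1} follows.

For Theorem \ref{thm:2}, the argument of \cite{Bur22} rests on Takada's evaluation of Dedekind sums for $\G(N)$ \cite{Tak86} and on formulas that compare symbols along normal covers. We show instead that $2\pi F_\fa$ is, up to a constant, a rational combination of logarithms of modular forms without zeros in $\h$, and we apply \eqref{eq:main} again. No Dedekind sums, Hecke operators or Dirichlet $L$-functions occur. From \cite{Bur22} we take only the definitions.

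\subsection{Related work}
The closest precursor of Theorem \ref{thm:1} is due to Jorgenson, O'Sullivan and Smajlovi\'c \cite[Theorem 1]{JOS20}, who write the difference of two Dedekind symbols as a period of an Eisenstein series of weight 2. Lemma \ref{lm:hom} below is essentially in \cite{JOS20} and \cite{Bur22}. The limit \eqref{eq:main} is an instance of the homogenization of a quasimorphism; see Barge and Ghys \cite{BG92} for the modular group, and Matsusaka and Ueki \cite{MU21} for triangle groups. Burrin and von Essen \cite{BvE22} interpret rational Rademacher symbols as winding numbers of nowhere vanishing forms.

The strategy of producing enough modular units is that of Kubert and Lang \cite{KL75}. They obtain the Manin--Drinfeld theorem from Siegel functions, and compute the rank by means of characters and generalized Bernoulli numbers. Lemma \ref{lm:span} replaces that computation. The division values that we use, and M\"obius inversion as a way to isolate one cusp, go back to Hecke \cite{Hec27}. Posingies \cite{Pos11} expresses Kronecker limit functions through explicit modular forms in the case of the Fermat curves.

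\section{{\bf Rademacher symbols and growth along orbits}}\label{sec:symbols}

We write $z=x+iy$, $e(z)=e^{2\pi iz}$, $q=e(z)$, and $j(g,z)=cz+d$ for $g=\bsm a&b\\c&d\esm$. Logarithms of complex numbers are principal. Adjoining $-I$ to $\G$ changes nothing below, so we assume $-I\in\G$. We use three standard facts \cite[Chapter 2]{Iwa02}: the group $\G$ is finitely generated; in genus 0 it is generated by $-I$ and elliptic and parabolic elements; and $V\in\pi\Q$ by the Gauss--Bonnet formula.

\subsection{The limit formula}
For each cusp $\fa$, fix $\sigma_\fa\in\SL_2(\R)$ with $\sigma_\fa\infty=\fa$ that conjugates the stabilizer $\G_\fa$ to $\sigma_\fa^{-1}\G_\fa\sigma_\fa=\pm\bsm1&\Z\\0&1\esm$. Then $q$ is a local coordinate on $X$ at $\fa$, by way of $z\mapsto\sigma_\fa z$. The symbols are defined in terms of the real-valued, $\G$-invariant function
$$
K_\fa(z)=\lim_{s\to1^+}\Bigl(\sum_{\g\in\G_\fa\bk\G}\im(\sigma_\fa^{-1}\g z)^s-\frac{V^{-1}}{s-1}\Bigr).
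$$
Kronecker's limit formula for $\G$ (\cite[Theorem 3-1]{Gol73}; see also \cite[\S3.1]{JOS20}) states that the limit exists and that, for every cusp $\fb$,
\begin{equation}\label{eq:K}
K_\fa(\sigma_\fb z)=\text{const}-V^{-1}\log y-\re f_{\fa\fb}(z),\qquad
f_{\fa\fb}(z)=i\delta_{\fa\fb}z+\sum_{n\geq1}c_{\fa\fb}(n)q^n.
\end{equation}
Here the series converges on $\h$, and $\delta_{\fa\fb}$ is $1$ for equivalent cusps and $0$ otherwise. We need no information about the coefficients $c_{\fa\fb}(n)\in\C$.

Since $\im(gz)=y\,|j(g,z)|^{-2}$, formula \eqref{eq:K} shows that $K_\fa+V^{-1}\log y$ is harmonic. Choose a holomorphic function $F_\fa$ on $\h$ with
\begin{equation}\label{eq:F}
K_\fa=-V^{-1}\log y-\re F_\fa.
\end{equation}
Comparing real parts gives
\begin{equation}\label{eq:Fcusp}
F_\fa(\sigma_\fb z)=f_{\fa\fb}(z)+2V^{-1}\log j(\sigma_\fb,z)+\text{const}.
\end{equation}

\subsection{The symbols}
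Let $\g\in\G$, and put $g=\sigma_\fa^{-1}\g\sigma_\fa=\bsm a&b\\c&d\esm$ and $f=f_{\fa\fa}$. Following \cite{Bur22}, the Dedekind symbol $\Phi_\fa$ and the Rademacher symbol $\Psi_\fa$ are given by
\begin{align*}
i\Phi_\fa(\g)&=f(gz)-f(z)-V^{-1}\sign(c)^2\log\bigl(-j(g,z)^2\bigr),\\
\Psi_\fa(\g)&=\Phi_\fa(\g)-\pi V^{-1}\sign(c(a+d)).
\end{align*}
The right side of the first line is holomorphic in $z$, and its real part vanishes because $K_\fa$ is invariant. So $\Phi_\fa(\g)$ is a real constant. Both symbols are unchanged when $\g$ is replaced by $-\g$.

If $c\neq0$, then $\log(-j(g,z)^2)=2\log j(g,z)-i\pi\sign(c)$. If $c=0$, then $a=d=\pm1$. Therefore
\begin{equation}\label{eq:Psi}
f(gz)-f(z)=i\Psi_\fa(\g)+2V^{-1}\log j(g,z)\qquad\text{if }\tr\g>0,
\end{equation}
and for arbitrary $\g$ the same identity holds modulo $i\pi V^{-1}\Z$.

\subsection{Growth along orbits}

\begin{lm}\label{lm:growth}
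Let $g\in\SL_2(\R)$ have trace at least $2$. Suppose that $\phi:\h\to\C$ satisfies
$$
\phi(gz)-\phi(z)=it+k\log j(g,z)
$$
with real constants $t$ and $k$. Then $\frac1n\im\phi(g^nz)\to t$ as $n\to\infty$, for every $z\in\h$.
\end{lm}

\begin{proof}
The sequence $\im\phi(g^nz)$ has increments $t+k\arg j(g,g^nz)$. If $c=0$, then $j(g,g^nz)=d$. If $c\neq0$, then $g^nz$ tends to a fixed point $\xi\in\R$ of $g$, and $j(g,g^nz)\to c\xi+d$. In both cases the limit is an eigenvalue of $g$, hence positive. So the increments tend to $t$, and so do their averages.
\end{proof}

\begin{prop}\label{prop:growth}
Formula \eqref{eq:main} holds for all $z\in\h$ and all $\g\in\G$ with $\tr\g\geq2$.
\end{prop}

\begin{proof}
Write $z=\sigma_\fa z'$, so that $\g^nz=\sigma_\fa g^nz'$. Since $|\arg j|\leq\pi$, formula \eqref{eq:Fcusp} gives $\im F_\fa(\g^nz)=\im f(g^nz')+O(1)$. Now apply Lemma \ref{lm:growth} to \eqref{eq:Psi}.
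\end{proof}

\section{{\bf Proof of Theorem 1}}

Put $F=\sum m_\fa F_\fa$. As $\sum m_\fa=0$, the logarithms in \eqref{eq:F} and \eqref{eq:Fcusp} cancel:
\begin{equation}\label{eq:FD}
\re F=-\sum_\fa m_\fa K_\fa,\qquad F(\sigma_\fb z)=im_\fb z+(\text{a power series in }q).
\end{equation}
By the first identity $\re F$ is $\G$-invariant. Hence
$$
F(\g z)-F(z)=i\rho(\g)
$$
for a homomorphism $\rho:\G\to\R$. Thus $2\pi\,dF$ descends to a holomorphic differential on $\G\bk\h$, with the purely imaginary periods $2\pi i\rho(\g)$. By the second identity, near the cusp $\fb$ it is the sum of $m_\fb\,dq/q$ and a holomorphic differential. So $2\pi\,dF=\omega_D$. If $\tr\g\geq2$, then Proposition \ref{prop:growth} yields
$$
\frac1{2\pi i}\int_\g\omega_D=\rho(\g)=\frac{\im F(\g^nz)-\im F(z)}{n}\ \xrightarrow[n\to\infty]{}\ \sum_\fa m_\fa\Psi_\fa(\g).
$$

Now let all the symbols be rational. Then so is $\rho$, because it vanishes on elements of finite order and every other element has trace at least $2$ up to sign. Since $\G$ is finitely generated, $M\rho(\G)\subset\Z$ for some integer $M\geq1$. The function $e^{2\pi MF}$ is then $\G$-invariant and has no zeros in $\h$. By \eqref{eq:FD} it is meromorphic on $X$ with divisor $MD$. Hence the class of $D$ is torsion. \qed

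\section{{\bf Proof of Theorem 2}}

\subsection{Genus 0}

\begin{lm}\label{lm:hom}
The reduction of $\Psi_\fa$ modulo $\Q$ is a homomorphism $\G\to\R/\Q$. It vanishes on elements of finite order and on parabolic elements.
\end{lm}

\begin{proof}
Since $\pi V^{-1}\in\Q$, formula \eqref{eq:Psi} holds modulo $i\Q$ for every $\g$ and every branch of $\log j$. Additivity then follows from $j(g_1g_2,z)=j(g_1,g_2z)j(g_2,z)$. Elements of finite order map to $0$ because $\R/\Q$ is torsion-free. A parabolic element has the form $\g=\pm\sigma_\fb\bsm1&m\\0&1\esm\sigma_\fb^{-1}$ with $m\in\Z$, and \eqref{eq:main} and \eqref{eq:Fcusp} give $\Psi_\fa(\g)=\delta_{\fa\fb}m$.
\end{proof}

In genus 0 these elements generate $\G$, so that case of Theorem \ref{thm:2} is proved.

\subsection{Division values}
Fix $N\geq2$, let $T=(N^{-1}\Z/\Z)^2$, and let $\|t\|$ be the distance from $t$ to the nearest integer. For a nonzero row vector $v=(v_1,v_2)\in T$, define
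$$
G_v(z)=\sum_{(p_1,p_2)\in v+\Z^2}(p_1z+p_2)^{-k_v},\qquad
k_v=\begin{cases}3&\text{if }2v\neq0,\\4&\text{if }2v=0.\end{cases}
$$
The series converges absolutely, and rearranging it gives
\begin{equation}\label{eq:G}
G_v(\tau z)=j(\tau,z)^{k_v}G_{v\tau}(z)\qquad(\tau\in\SL_2(\Z)).
\end{equation}
In particular $G_v$ transforms with weight $k_v$ under $\G(N)$.

\begin{lm}\label{lm:G}
The function $G_v$ has no zeros in $\h$, and $\log|G_v(z)|=-2\pi\|v_1\|y+O(1)$ as $y\to\infty$, uniformly in $x$.
\end{lm}

\begin{proof}
Write $k=k_v$, and let $\wp$ be the Weierstrass function of $\Z z+\Z$. Then $G_v(z)$ equals $-\frac12\wp'(v_1z+v_2)$ if $k=3$, and $\frac16\wp''(v_1z+v_2)$ if $k=4$. The zeros of $\wp'$ are the three points of order 2, and they are simple. So $G_v(z)\neq0$.

As $G_{-v}=\pm G_v$, we may take $0\leq v_1\leq\frac12$. We have $G_v(z)=\sum_{p\in v_1+\Z}\epsilon_k(pz+v_2)$, where $\epsilon_k(u)=\sum_{n\in\Z}(u+n)^{-k}=(-1)^k\epsilon_k(-u)$. Differentiating the expansion of $\pi\cot\pi u$ gives $\epsilon_k(u)=C_k\sum_{m\geq1}m^{k-1}e(mu)$ for $\im u>0$, with $C_k\neq0$. Hence $G_v$ is a power series in $e(z/N)$ with no term below $e(v_1z)$, and the coefficient of $e(v_1z)$ is
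$$
\begin{cases}
\epsilon_k(v_2)&\text{if }v_1=0,\\
C_k\,e(v_2)&\text{if }0<v_1<\frac12,\\
C_k\bigl(e(v_2)+(-1)^ke(-v_2)\bigr)&\text{if }v_1=\frac12.
\end{cases}
$$
In the first and third cases, $k=4$ exactly when $2v_2\in\Z$. Since $\epsilon_3(u)=\pi^3\cos\pi u/\sin^3\pi u$ and $\epsilon_4(\frac12)>0$, the coefficient is never zero.
\end{proof}

Choose a finite set $S\subset\SL_2(\Z)$ such that the points $\tau\infty$, $\tau\in S$, represent each cusp of $\G(N)$ exactly once. Let $w_\tau$ be the first column of $\tau$. By \eqref{eq:G} and Lemma \ref{lm:G}, the function $L_v=\log(y^{k_v/2}|G_v|)$ is $\G(N)$-invariant and satisfies
\begin{equation}\label{eq:L}
L_v(\tau z)=L_{v\tau}(z)=-2\pi\|v\cdot w_\tau\|\,y+\tfrac{k_v}2\log y+O(1)\qquad(y\to\infty).
\end{equation}

\begin{lm}\label{lm:span}
The vectors $\bigl(\|v\cdot w_\tau\|\bigr)_{\tau\in S}$, for $v\in T$, span $\Q^S$.
\end{lm}

\begin{proof}
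These vectors are rational, so it is enough to show that their real span $W$ is $\R^S$. Each $w_\tau$ is primitive, so $v\mapsto v\cdot w_\tau$ is a homomorphism of $T$ onto $N^{-1}\Z/\Z$. The sum $\sum_v\|v\cdot w_\tau\|$ is therefore positive and independent of $\tau$, and $W$ contains the constant vectors. M\"obius inversion of the Fourier series of $\|t\|$ reads
$$
\frac14-\|t\|=\frac2{\pi^2}\sum_{\substack{n\geq1\\ n\text{ odd}}}\frac{\cos2\pi nt}{n^2},\qquad
\cos2\pi t=\frac{\pi^2}2\sum_{\substack{n\geq1\\ n\text{ odd}}}\frac{\mu(n)}{n^2}\Bigl(\frac14-\|nt\|\Bigr).
$$
As $W$ is closed, it contains $\bigl(\cos(2\pi v\cdot w_\tau)\bigr)_\tau$ for every $v\in T$. So for each $\tau'\in S$ it contains the vector with entries
$$
\sum_{v\in T}\cos(2\pi v\cdot w_{\tau'})\cos(2\pi v\cdot w_\tau)\qquad(\tau\in S).
$$
This entry is positive for $\tau=\tau'$, and it vanishes unless $w_\tau\equiv\pm w_{\tau'}\pmod N$. That congruence implies $\tau^{-1}\tau'\equiv\pm\bsm1&*\\0&1\esm\pmod N$, so that $\tau\infty$ and $\tau'\infty$ are $\G(N)$-equivalent and $\tau=\tau'$. Thus $W$ contains every coordinate vector.
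\end{proof}

\subsection{Groups containing $\G(N)$}
Let $\G\supset\G(N)$, where we may assume $N\geq2$, and let $\fa$ be a cusp of $\G$. The functions $K_\fa$ and $F_\fa$ and the volume $V$ continue to refer to $\G$.

\begin{prop}\label{prop:units}
There are rational numbers $c_v$, for $0\neq v\in T$, such that
$$
2\pi F_\fa=\sum_vc_v\log G_v+\mathrm{const},
$$
where $\log G_v$ denotes any holomorphic logarithm of $G_v$ on $\h$.
\end{prop}

\begin{proof}
Let $\tau\in S$. The group $\G$ contains $\tau\bsm1&N\\0&1\esm\tau^{-1}$, so $\fb=\tau\infty$ is a cusp of $\G$, and $\sigma_\fb^{-1}\tau z=\lambda z+\beta$ with $\lambda>0$, $\beta\in\R$ and $\lambda N\in\Z$. By \eqref{eq:K},
$$
K_\fa(\tau z)=r_\tau y-V^{-1}\log y+O(1)\quad(y\to\infty),\qquad\text{where } r_\tau=\delta_{\fa\fb}\lambda\in\Q.
$$
Lemma \ref{lm:span} provides $c_v\in\Q$ with $r_\tau=\sum_{v\neq0}c_v\|v\cdot w_\tau\|$ for all $\tau\in S$. Consider the $\G(N)$-invariant function $u=2\pi K_\fa+\sum c_vL_v$, and put $\kappa=\frac12\sum c_vk_v-2\pi V^{-1}$. From \eqref{eq:F} and \eqref{eq:L} we get
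$$
u=\kappa\log y-\re\Bigl(2\pi F_\fa-\sum c_v\log G_v\Bigr),\qquad u(\tau z)=\kappa\log y+O(1)\quad(y\to\infty).
$$
If $\kappa\neq0$, then $u/\kappa$ tends to $+\infty$ at every cusp of $\G(N)$, and so attains a minimum in $\h$. This is impossible, since its Euclidean Laplacian is $-y^{-2}<0$. Hence $\kappa=0$, and $u$ is a bounded harmonic function on $\G(N)\bk\h$. It extends harmonically across the cusps and is therefore constant. The holomorphic function in parentheses then has constant real part, so it is constant too.
\end{proof}

Let $\g\in\G(N)$ with $\tr\g\geq2$. By \eqref{eq:G} there are integers $n_v$ with
$$
\log G_v(\g z)-\log G_v(z)=2\pi in_v+k_v\log j(\g,z).
$$
Propositions \ref{prop:growth} and \ref{prop:units}, with Lemma \ref{lm:growth} applied to each $\log G_v$, now give
$$
\Psi_\fa(\g)=\sum_vc_vn_v\in\Q.
$$
Finally, $\G(N)$ has finite index in $\G$, as both groups have finite covolume. So every element of $\G$ has a positive power that lies in $\G(N)$ and has trace at least $2$. Since $\R/\Q$ is torsion-free, Lemma \ref{lm:hom} shows that $\Psi_\fa$ is rational on all of $\G$. Congruence subgroups contain some $\G(N)$ by definition, and $\G_0(N)^+\supset\G_0(N)\supset\G(N)$. This completes the proof of Theorem \ref{thm:2}. \qed

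\end{document}
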